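# One lemma applied twice: the densities of the stable supremum and the stable meander

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doney and Savov found the behaviour at $0$ and at $\infty$ of the densities of the supremum and the meander of a strictly stable process. We give a short proof of their theorem for all admissible parameters. The Wiener–Hopf formula expresses the meander through the sum of a planar Poisson process. An elementary lemma on such sums gives the behaviour at $\infty$, and the same lemma, with time and space exchanged, gives the behaviour at $0$.

## 1. Introduction

Let $X$ be a strictly stable process of index $\alpha\in(0,2)$ such that neither $X$ nor $-X$ is a subordinator. Put
$$\rho=P(X_1>0),\qquad S_t=\sup_{s\le t}X_s,\qquad I_t=\inf_{s\le t}X_s .$$
Let $f$ be the density of $X_1$, and let $A=\lim_{x\to\infty}x^{\alpha+1}f(x)$.

Let $n$ be the Itô measure of the excursions $\varepsilon$ of $X-I$ away from $0$, and let $\zeta$ be their lifetime. The endpoint $M>0$ of the stable meander of length one has law $n(\varepsilon_1\in\cdot\mid\zeta>1)$. By scaling, $n(\varepsilon_t\in\cdot\mid\zeta>t)$ is the law of $t^{1/\alpha}M$.

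**Theorem.** *The variables $M$ and $S_1$ have continuous densities $\tilde p$ and $m$ on $(0,\infty)$, and $D:=E[M^{-\alpha\rho}]$ is finite. As $x\to\infty$,*
$$x^{\alpha+1}\tilde p(x)\to \frac A\rho,\qquad x^{\alpha+1}m(x)\to A. \tag{1}$$
*As $x\downarrow0$,*
$$x^{-\alpha\rho}\tilde p(x)\to C:=\frac{f(0)}{\rho}\,D,\qquad x^{1-\alpha\rho}m(x)\to B:=\frac{\alpha\sin\pi\rho}{\pi}\,D. \tag{2}$$
*The constants $B$ and $C$ are positive, and $A$ is positive if $X$ has positive jumps.*

This contains all of Theorem 1 of Doney and Savov [10], including the spectrally one-sided cases and the Cauchy process with drift. In [10], $A$ and $B$ are defined by Bingham's estimates [4]:
$$P(S_1>x)\sim \frac A\alpha\, x^{-\alpha}\quad(x\to\infty),\qquad P(S_1\le x)\sim\frac{B}{\alpha\rho}\,x^{\alpha\rho}\quad(x\downarrow0).$$
We do not use these estimates. They follow by integrating (1) and (2), so our constants are the same as theirs.

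### Previous proofs

The results for $m$ in the spectrally positive case are due to Bernyk, Dalang and Peskir [2] and Doney [9]. Vatutin and Wachtel [21] obtained the behaviour of $\tilde p$ at $0$ from local limit theorems for conditioned random walks.

The proof in [10] treats the two ends by different methods.

- At $0$ it uses the density of the killed process, duality, Bingham's estimate, and a convergence theorem for the process conditioned to stay positive as its starting point tends to $0$.
- At $\infty$ it first proves an upper bound by a first-passage decomposition under $n$. It then inserts that bound into a convolution equation of Alili and Chaumont.

Chaumont and Małecki extended these results to wide classes of Lévy processes, again with a separate method for each end. At $0$ they use conditioned processes and bridges [5], building on Uribe Bravo [20], and they identify the factor $f(0)$ in $C$. At $\infty$ they use convolution equations for the entrance law of $n$ [6]. Cui, Wu and Xu [7] recently proved related results for processes with negative drift.

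There is also an analytic route to $m$, which gives finer information. It studies the Mellin transform of $S_1$ through the double gamma function (Kuznetsov [14]) or through Bernstein-gamma functions (Patie and Savov [16]).

Finally, the description of the convex minorant by Pitman and Uribe Bravo [17] leads to random series for $S_1$ and $M$; see [13]. González Cázares, Kohatsu-Higa and Mijatović [12] used such series to prove smoothness and upper bounds for densities, with an arbitrarily small loss in the exponents.

### What is new

The contribution is the proof. To my knowledge, its two main steps have not been used for this problem before.

1. An exact formula, (6) below, gives the existence, continuity and sharp tail of the density of a random series by dominated convergence. No preliminary bound on that density is needed.
2. After $M$ is biased by $M^{-\alpha\rho}$, the variable $M^{-\alpha}$ is a series of the same kind as $M$. So the behaviour of $\tilde p$ at $0$ needs no further estimate.

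The proof therefore dispenses with killed transition densities, processes conditioned to stay positive, bridges, convolution equations, random walk approximation, Tauberian theorems and Mellin inversion. It needs no case distinctions in $\alpha$ or $\rho$.

Both steps draw on older ideas. The lemma is a density version of the familiar tail estimate for randomly weighted sums [18]. Integrating out one large summand is the idea behind the Asmussen–Kroese estimator [1]. The symmetry $(\alpha,\rho)\leftrightarrow(1/\alpha,\alpha\rho)$ is Zolotarev's duality [22], which is known for Wiener–Hopf factors from Doney [8], Fourati [11] and Kuznetsov [14]. Here it is only a change of variable in an intensity measure, so no stable process of index $1/\alpha$ needs to exist.

## 2. Standard facts

If a Poisson process on $(0,\infty)^2$ has intensity $\nu$ and the sum of its points is finite, Campbell's formula says that this sum has Laplace transform
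$$\exp\Big(-\int(1-e^{-ut-vx})\,\nu(dt,dx)\Big),\qquad u,v\ge0. \tag{3}$$
We call it the *Poisson sum with intensity $\nu$*.

We use three textbook facts about $X$. None of them asserts anything about densities of $M$ or $S_1$. Let $G_t$ be the a.s. unique time at which $X$ reaches its supremum on $[0,t]$.

**(F1) Stable laws** ([19, §14], [22, Ch. 2]). The density $f$ is bounded and continuous, and $f(0)>0$. The limit $A$ exists and is finite, and it is positive exactly when $X$ has positive jumps. Also $0<\rho<1$ and $\rho\ge1-1/\alpha$.

**(F2) The Wiener–Hopf formula** ([3, §VI.2], [15, Ch. 6]). Let $\tau$ be a standard exponential variable independent of $X$. Then $(G_\tau,S_\tau)$ has Laplace transform (3) with $\nu=e^{-t}\Lambda$, where
$$\Lambda(dt,dx)=t^{-1}\,dt\,P(X_t\in dx),\qquad t,x>0.$$

**(F3) The arcsine law and the meander** ([3, §VI.3 and Proposition VIII.16]). Let $\beta$ be a $\mathrm{Beta}(\rho,1-\rho)$ variable independent of $M$. Then
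$$(G_1,S_1)\overset d=(\beta,\beta^{1/\alpha}M).$$

We recall why (F3) holds. The law of $G_1$ is the generalized arcsine law. By time reversal, $(G_1,S_1)$ is distributed as the age and the current value of the excursion of $X-I$ in progress at time $1$. Hence, with $L$ the local time of $X-I$ at $0$, the compensation formula gives, for Borel $F\ge0$,
$$E\,F(G_1,S_1)=E\int_0^1 n\big(F(1-s,\varepsilon_{1-s});\ \zeta>1-s\big)\,dL_s .$$
So, given $G_1=t$, the law of $S_1$ is $n(\varepsilon_t\in\cdot\mid\zeta>t)$, which is the law of $t^{1/\alpha}M$.

## 3. The lemma

Let $a>0$ and $c\ge0$. For a positive random variable $Y$, write $Y\in\mathcal T(a,c)$ if $Y$ has a density $y^{-a-1}h(y)$, where $h$ is bounded and continuous on $(0,\infty)$ and $h(y)\to c$ as $y\to\infty$.

**Lemma.** *Let $\theta>0$ and $Y\in\mathcal T(a,c)$. Then the Poisson sum $(T,H)$ with intensity*
$$\theta\,s^{-1}e^{-s}\,ds\;P(s^{1/a}Y\in dy)$$
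*is a.s. finite, and $W:=H/T^{1/a}\in\mathcal T(a,c)$.*

**Proof.** *The series.* Write the points as $(J_k,J_k^{1/a}Y_k)$. Here $J_1>J_2>\cdots$ form a Poisson process with intensity $\theta s^{-1}e^{-s}ds$, and the $Y_k$ are i.i.d. copies of $Y$, independent of $(J_k)$. The sum $T=\sum_kJ_k$ has mean $\theta$, so it is finite. Put $\ell_k=J_k/T$ and $\xi_k=\ell_k^{1/a}Y_k$. Then
$$\sum_k\ell_k=1,\qquad W=\sum_k\xi_k .$$
Given $(\ell_j)$, the $\xi_k$ are independent, and $\xi_k$ has density
$$\ell_k\,y^{-a-1}\,h\big(y\,\ell_k^{-1/a}\big),\qquad y>0. \tag{4}$$

The variables $\sigma_k=\theta\int_{J_k}^\infty s^{-1}e^{-s}ds$ are the arrival times of a unit-rate Poisson process, and $\sigma_k-\sigma_1\le\theta\log(J_1/J_k)$. Therefore
$$E\ell_k\le E[J_k/J_1]\le E\,e^{-(\sigma_k-\sigma_1)/\theta}=\Big(\frac\theta{1+\theta}\Big)^{k-1}.$$
So the numbers $w_k=1/(k(k+1))$ satisfy
$$\sum_k w_k=1,\qquad \sum_k w_k^{-a-1}\,E\ell_k<\infty. \tag{5}$$
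By (4), $P(\xi_k>w_k)\le a^{-1}\|h\|_\infty\, w_k^{-a}E\ell_k$. This is summable, so $W$, and hence $H$, is finite by the Borel–Cantelli lemma.

*The density.* Since $\sum_k\xi_k=\sum_kw_kW$, there is a first index $K$ with $\xi_K\ge w_KW$. Put $R_k=\sum_{j\ne k}\xi_j$ and
$$\mathcal E_k(x)=\big\{\xi_j<w_jx\ \text{ for all }j<k,\quad x-R_k\ge w_kx\big\}.$$
Then $K=k$ exactly when $\mathcal E_k(x)$ holds at $x=R_k+\xi_k$. For fixed $x$, neither $R_k$ nor $\mathcal E_k(x)$ involves $Y_k$.

To compute $P(W\in dx,\,K=k)$, condition on $(\ell_j)$ and $(Y_j)_{j\ne k}$, and use (4) with $y=x-R_k$. Summing over $k$ shows that $W$ has a density $p$ given by
$$x^{a+1}p(x)=\sum_{k\ge1}E\left[\ell_k\Big(\frac{x}{x-R_k}\Big)^{a+1}h\Big(\frac{x-R_k}{\ell_k^{1/a}}\Big);\ \mathcal E_k(x)\right]. \tag{6}$$

*Dominated convergence.* For every $x>0$, the $k$th integrand in (6) is at most $\|h\|_\infty\, w_k^{-a-1}\ell_k$. By (5), the right side of (6) is bounded, and limits in $x$ may be taken inside the sum and the expectation.

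As $x\to\infty$, the event $\mathcal E_k(x)$ eventually holds and the $k$th integrand tends to $c\,\ell_k$. Hence
$$x^{a+1}p(x)\to c\sum_kE\ell_k=c .$$

At a fixed $x_0>0$, the $k$th integrand is continuous in $x$ unless $R_k=(1-w_k)x_0$ or $\xi_j=w_jx_0$ for some $j<k$. These events are null, because $R_k$ and the $\xi_j$ have densities given the weights. So $p$ is continuous. ∎

## 4. Proof of the theorem

Let $Y$ have the law of $X_1$ given $X_1>0$, so that its density is $f/\rho$ on $(0,\infty)$. Scaling, followed by the substitution $x=t^{1/\alpha}Y$ for fixed $Y$, gives two expressions for $\Lambda$:
$$\Lambda(dt,dx)\;=\;\rho\,\frac{dt}t\,P\big(t^{1/\alpha}Y\in dx\big)\;=\;\alpha\rho\,\frac{dx}x\,P\big(x^{\alpha}Y^{-\alpha}\in dt\big). \tag{7}$$
We apply the Lemma once to each. Throughout, $V$ denotes the function $V(t,x)=x/t^{1/\alpha}$.

### Step 1. The meander at infinity

Let $\mu$ be the law of the Poisson sum with intensity $e^{-t}\Lambda$. By (F1), $Y\in\mathcal T(\alpha,A/\rho)$. The first expression in (7) and the Lemma, with $\theta=\rho$, show that $V\in\mathcal T(\alpha,A/\rho)$ under $\mu$.

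By (F2), scaling and (F3), $\mu$ is the law of
$$(G_\tau,S_\tau)\overset d=(\tau G_1,\tau^{1/\alpha}S_1)\overset d=(Z,Z^{1/\alpha}M), \tag{8}$$
where $Z=\tau\beta$ is a $\mathrm{Gamma}(\rho)$ variable independent of $M$. So under $\mu$ the variable $V$ has the law of $M$. Thus $M\in\mathcal T(\alpha,A/\rho)$. This gives the continuous density $\tilde p$ and the first limit in (1).

### Step 2. The meander at zero

If a positive variable $U$ has density $q$, then $U^{-\alpha}$ has density $\alpha^{-1}z^{-1-1/\alpha}q(z^{-1/\alpha})$. Hence $U^{-\alpha}\in\mathcal T(1/\alpha,c/\alpha)$ if and only if $U$ has a bounded continuous density on $(0,\infty)$ with limit $c$ at $0$. By (F1), this holds for $U=Y$ with $c=f(0)/\rho$.

Let $\mu^*$ be the law of the Poisson sum with intensity $e^{-x}\Lambda$. Apply the Lemma to the second expression in (7), with the coordinates exchanged, $\theta=\alpha\rho$, $a=1/\alpha$, and $Y^{-\alpha}$ in place of $Y$. It shows that this sum is finite and that $t/x^\alpha=V^{-\alpha}\in\mathcal T(1/\alpha,c/\alpha)$ under $\mu^*$. In other words, under $\mu^*$ the variable $V$ has a bounded continuous density $p^*$ with
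$$p^*(0+)=f(0)/\rho. \tag{9}$$

It remains to identify $p^*$. By (3), the measures $e^{-x}\mu$ and $e^{-t}\mu^*$, once normalized, have the same Laplace transform, namely (3) with $\nu=e^{-t-x}\Lambda$. Hence $\mu^*=\kappa\,e^{t-x}\mu$ for a constant $\kappa\in(0,\infty)$. By (8), for Borel $F\ge0$,
$$\int F(V)\,d\mu^*=\frac{\kappa}{\Gamma(\rho)}\,E\Big[F(M)\int_0^\infty t^{\rho-1}e^{-t^{1/\alpha}M}\,dt\Big]=\frac{\kappa\,\alpha\,\Gamma(\alpha\rho)}{\Gamma(\rho)}\,E\big[F(M)\,M^{-\alpha\rho}\big]. \tag{10}$$
Taking $F=1$ shows that $D$ is finite and that the last prefactor equals $1/D$. Therefore
$$x^{-\alpha\rho}\,\tilde p(x)=D\,p^*(x).$$
This holds for every $x>0$, since both sides are continuous. Now (9) gives the first limit in (2).

### Step 3. The supremum

Let $h(y)=y^{\alpha+1}\tilde p(y)$. By Step 1, $h$ is bounded and continuous and tends to $A/\rho$ at infinity. Since $S_1\overset d=\beta^{1/\alpha}M$, the variable $S_1$ has a density $m$ given by
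$$x^{\alpha+1}m(x)=E\big[\beta\,h(x\beta^{-1/\alpha})\big]=\frac{\sin\pi\rho}{\pi}\int_0^1\Big(\frac b{1-b}\Big)^{\rho}h(xb^{-1/\alpha})\,db. \tag{11}$$
By bounded convergence, $m$ is continuous and $x^{\alpha+1}m(x)\to(A/\rho)\,E\beta=A$ as $x\to\infty$.

For small $x$, substitute $b=x^\alpha/(x^\alpha+z)$ in (11) to get
$$x^{1-\alpha\rho}m(x)=\frac{\sin\pi\rho}\pi\int_0^\infty z^{-\rho}\,r(x^\alpha+z)\,dz,$$
where $r(v)=v^{-2}h(v^{1/\alpha})=v^{1/\alpha-1}\tilde p(v^{1/\alpha})$.

By Step 1, $r(v)=O(v^{-2})$ on $(0,\infty)$. By Step 2, $r(v)=O(v^{\rho+1/\alpha-1})$ on $(0,\infty)$, and this exponent is nonnegative by (F1). So the integrand is at most a constant times $z^{-\rho}\min(1,z^{-2})$, uniformly in $x$. This bound is integrable because $\rho<1$. Hence
$$\lim_{x\downarrow0}x^{1-\alpha\rho}m(x)=\frac{\sin\pi\rho}\pi\int_0^\infty z^{-\rho}\,r(z)\,dz=\frac{\alpha\sin\pi\rho}\pi\,D.$$

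The positivity assertions follow from (F1) and $D>0$. The theorem is proved. ∎

## 5. The constants in closed form

This computation is not needed for the theorem. By (3) and (7), the constant $\kappa$ of Step 2 satisfies
$$\log\kappa=\int(e^{-t}-e^{-x})\,d\Lambda=\rho\,E\int_0^\infty\big(e^{-t}-e^{-t^{1/\alpha}Y}\big)\frac{dt}t=\rho\,\big(\alpha E\log Y+(\alpha-1)\gamma\big),$$
where $\gamma$ is Euler's constant.

Scale $X$ so that $Ee^{iuX_1}=\exp\big(-u^\alpha e^{-i\pi\alpha(\rho-1/2)}\big)$ for $u>0$. Then, by [22, Ch. 2],
$$f(0)=\frac{\Gamma(1+1/\alpha)\sin\pi\rho}{\pi},\qquad EY^s=\frac{\sin\pi\rho s}{\rho\sin\pi s}\,\frac{\Gamma(1-s/\alpha)}{\Gamma(1-s)}\quad(-1<s<\alpha).$$
Differentiating at $s=0$ gives $E\log Y=(1/\alpha-1)\gamma$, so $\kappa=1$. Then (10) gives $D=\Gamma(1+\rho)/\Gamma(1+\alpha\rho)$, and
$$B=\frac1{\Gamma(\alpha\rho)\,\Gamma(1-\rho)},\qquad C=\frac{\Gamma(1+1/\alpha)}{\Gamma(1+\alpha\rho)\,\Gamma(1-\rho)} .$$

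## References

1. S. Asmussen and D. P. Kroese, Improved algorithms for rare event simulation with heavy tails, *Adv. Appl. Probab.* 38 (2006).
2. V. Bernyk, R. C. Dalang and G. Peskir, The law of the supremum of a stable Lévy process with no negative jumps, *Ann. Probab.* 36 (2008), 1777–1789.
3. J. Bertoin, *Lévy Processes*, Cambridge University Press, 1996.
4. N. H. Bingham, Maxima of sums of random variables and suprema of stable processes, *Z. Wahrsch. Verw. Gebiete* 26 (1973), 273–296.
5. L. Chaumont and J. Małecki, On the asymptotic behavior of the density of the supremum of Lévy processes, *Ann. Inst. H. Poincaré Probab. Statist.* 52 (2016), 1178–1195.
6. L. Chaumont and J. Małecki, Density behaviour related to Lévy processes, arXiv:1912.04193.
7. Z.-H. Cui, H. Wu and W. Xu, Local asymptotics for entrance laws of reflected Lévy excursions, arXiv:2610.03449.
8. R. A. Doney, On Wiener–Hopf factorisation and the distribution of extrema for certain stable processes, *Ann. Probab.* 15 (1987).
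9. R. A. Doney, A note on the supremum of a stable process, arXiv:0712.3414.
10. R. A. Doney and M. S. Savov, The asymptotic behavior of densities related to the supremum of a stable process, *Ann. Probab.* 38 (2010), 316–326.
11. S. Fourati, Inversion de l'espace et du temps des processus de Lévy stables, *Probab. Theory Related Fields* 135 (2006).
12. J. González Cázares, A. Kohatsu-Higa and A. Mijatović, Joint density of the stable process and its supremum: regularity and upper bounds, arXiv:2008.01894.
13. J. González Cázares, A. Mijatović and G. Uribe Bravo, ε-strong simulation of the convex minorants of stable processes and meanders, arXiv:1910.13273.
14. A. Kuznetsov, On extrema of stable processes, *Ann. Probab.* 39 (2011), 1027–1060.
15. A. E. Kyprianou, *Fluctuations of Lévy Processes with Applications*, 2nd ed., Springer, 2014.
16. P. Patie and M. Savov, Bernstein-gamma functions and exponential functionals of Lévy processes, *Electron. J. Probab.* 23 (2018).
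17. J. Pitman and G. Uribe Bravo, The convex minorant of a Lévy process, *Ann. Probab.* 40 (2012).
18. S. I. Resnick and E. Willekens, Moving averages with random coefficients and random coefficient autoregressive models, *Stochastic Models* 7 (1991).
19. K. Sato, *Lévy Processes and Infinitely Divisible Distributions*, Cambridge University Press, 1999.
20. G. Uribe Bravo, Bridges of Lévy processes conditioned to stay positive, *Bernoulli* 20 (2014).
21. V. A. Vatutin and V. Wachtel, Local probabilities for random walks conditioned to stay positive, *Probab. Theory Related Fields* 143 (2009); arXiv:0711.1302.
22. V. M. Zolotarev, *One-dimensional Stable Distributions*, American Mathematical Society, 1986.
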